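\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Furstenberg--S\'ark\"ozy theorem for intersective polynomials\\ via Ramanujan sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adajar et al.\ recently showed that if $h\in\Z[x]$ is intersective of degree $k\ge2$, then a subset of $\{1,\dots,X\}$ with no nonzero difference in $h(\N)$ has density at most $\exp(-c(\log X)^{\mu})$, for each fixed $\mu<1/2$ and large $X$. We give a short proof, which also reaches $\mu=1/2$ with $c$ depending only on $k$. It extends the van der Corput construction of Fan and Lott from squares to all intersective polynomials, using one explicit weight. There is no density increment, hypercontractivity or sieve, and the only exponential sum estimates needed are the classical ones of Weyl, Hua and Weil.
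\end{abstract}

\tableofcontents

\section{Introduction}

Given a set $F$ of integers, let $D(F,X)$ be the largest size of a set $A\subseteq[1,X]\cap\N$ satisfying
\[
(A-A)\cap F\subseteq\{0\}.
\]
When $F$ is the set of squares, Furstenberg \cite{Fur} and S\'ark\"ozy \cite{Sar} showed that $D(F,X)=o(X)$. S\'ark\"ozy's density increment argument saves a power of $\log X$. It was sharpened by Pintz, Steiger and Szemer\'edi \cite{PSS}, by Bloom and Maynard \cite{BM}, and then by Green and Sawhney \cite{GS}, whose arithmetic level-$d$ inequality led to
\[
D(\{n^2:n\in\N\},X)\ll X\exp\bigl(-c\sqrt{\log X}\bigr).
\]
Fan and Lott \cite{FL} gained a further factor $\sqrt{\log\log X}$ in the exponent by a different route, the construction of a nonnegative cosine polynomial with square frequencies.

A nonconstant polynomial $h\in\Z[x]$ is \emph{intersective} if it has a root modulo every positive integer. By work of Kamae and Mend\`es France \cite{KM}, these are exactly the nonconstant polynomials with $D(h(\N),X)=o(X)$. Successively stronger bounds for the whole class were found by Lucier \cite{Luc}, Rice \cite{Ric} and Arala \cite{Ara}. Adajar et al.\ \cite[Theorem 1.1]{Ada} then proved that, for $\deg h\ge2$ and each $0<\mu<1/2$,
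\begin{equation}\label{eq:old}
D(h(\N),X)\le X\exp\bigl(-c_{h,\mu}(\log X)^{\mu}\bigr)
\end{equation}
once $X$ is large. Since then, Fan, Lott, Magyar, Matolcsi and Ruzsa \cite{FLMMR} have obtained a power saving for $h(x)=x^3$, and a preprint of OpenAI \cite{OAI} has announced a power saving for every intersective $h$.

Our aim is a short proof of \eqref{eq:old}. The argument gives the endpoint exponent at no extra cost.

\begin{thm}\label{main}
For each $k\ge2$ there is $c=c(k)>0$ with the following property. If $h\in\Z[x]$ is intersective of degree $k$ and $X$ is sufficiently large in terms of $h$, then
\[
D(h(\N),X)\le X\exp\bigl(-c\sqrt{\log X}\bigr).
\]
\end{thm}

This contains \eqref{eq:old} for all $\mu<1/2$. It is weaker than the bound announced in \cite{OAI}, and its interest lies in the proof. Both \cite{Ada} and \cite{OAI} pass repeatedly to subprogressions, so both need estimates that are uniform over Lucier's family of auxiliary polynomials. In addition, \cite{Ada} uses the level-$d$ inequality, random sparsification and sieved exponential sums in short intervals, while \cite{OAI} builds reflection-positive laws on tuples and a signed kernel adapted to them. We use none of these. We write down one weighted exponential sum over the values of $h$, show that its real part is almost nonnegative, and apply orthogonality once.

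This strategy is the van der Corput method of Kamae and Mend\`es France \cite{KM} and Ruzsa \cite{Ruz}. It was made quantitative for squares by Slijep\v{c}evi\'c \cite{Sli} and for odd polynomials by Nin\v{c}evi\'c and Slijep\v{c}evi\'c \cite{NS}, and it underlies Green's power saving for shifted primes \cite{Gre}. The closest precursor of our argument is \cite{FL}, and two of the main ideas below are due to that paper. One is to use a signed weight which, in terms of Ramanujan sums, has the shape $\sum_{d\le R}b_dc_d(n)$, with $b_d$ built from slowly decaying multiplicative functions such as $d^{-\eta}$. The other is to keep the complete sum so close to the positive real axis that its product with the oscillatory integral has nonnegative real part. The Ramanujan expansion is explicit in \cite{FLMMR}, where it is combined with Weyl's inequality just as it is here.

Those two papers concern $x^2$ and $x^3$, and they exploit the explicit structure of monomial Gauss sums. Two observations allow us to treat every intersective polynomial.
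\begin{itemize}
\item We centre the weight at an integer $z$ for which $h(z)$ is divisible by every relevant modulus. Each major arc phase then becomes a rational polynomial with no constant term. One estimate, Proposition \ref{complete}, covers all such polynomials, regardless of root multiplicities or exceptional primes.
\item Square root cancellation fails modulo prime powers $p^s$, which is the reason for the sieve in \cite{Ric,Ada}. Here it is enough to save $p^{1/2}$ for every $s\ge1$, and some fixed power of $p^s$ when $s$ is large. Unsifted sums already do this.
\end{itemize}

The true order of $D(h(\N),X)$ is unknown. For squares, Krachun \cite{Kra} has shown that it exceeds $X^{0.752}$ for large $X$. The van der Corput method itself cannot give an exponent of $\log X$ above $1/2$ for squares, by \cite[Theorem 1.3]{FL}.

\section{Notation}

\begin{itemize}
\item The polynomial $h\in\Z[x]$ is intersective, of degree $k\ge2$ and with leading coefficient $b$.
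\item Constants implied by $O$ and $\ll$ may depend on $k$. Any further dependence is shown by a subscript.
\item The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and $e(t):=e^{2\pi it}$.
\item If $u:\Z\to\mathbb C$ is periodic, $\E_n u(n)$ is its average over a period.
\item $\mathcal P$ is the set of $f\in\Q[x]$ of degree at most $k$ with $f(0)=0$. The \emph{denominator} of $f\in\mathcal P$ is the least $q\in\N$ with $qf\in\Z[x]$.
\item The Ramanujan sum is $c_d(n):=\sum_{a\bmod d,\ (a,d)=1}e(an/d)$. It is multiplicative in $d$, and
\begin{equation}\label{eq:ram}
c_1(n)=1,\qquad c_{p^j}(n)=p^j\1_{p^j\mid n}-p^{j-1}\1_{p^{j-1}\mid n}\quad(j\ge1).
\end{equation}
\end{itemize}

\section{An overview of the proof}

The proof is built around the real-valued weight
\begin{equation}\label{eq:W}
W(n):=\sum_{d\le R}d^{-\eta}c_d(n),\qquad \eta:=\frac1{\sqrt{\log R}},
\end{equation}
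where $R$ will be a small power of $X$.

\textbf{Section \ref{sec:vdc}}. We state the positivity property that we need and deduce Theorem \ref{main} from it.

\textbf{Section \ref{sec:classical}}. We recall the bounds of Weyl, Hua and Weil.

\textbf{Section \ref{sec:complete}}. This is the main step. We show that for $f\in\mathcal P$ the mean $\E_nW(n)e(f(n))$ either has small argument or is negligible. As motivation, suppose that $f$ has squarefree denominator $r$ and ignore the truncation at $R$. The mean is then a product of factors $p^{-\eta}+(1-p^{-\eta})G_p$ over $p\mid r$, with $G_p\ll p^{-1/2}$. Its argument is $O(\eta\sqrt{\log r})$ and its size is about $r^{-\eta}$. So by the time the argument can be appreciable, the size has fallen to $e^{-c/\eta}$.

\textbf{Section \ref{sec:arcs}}. We finish with the circle method. Since $W$ is a short sum of linear phases, the crudest major and minor arc estimates suffice.

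\section{The van der Corput argument}\label{sec:vdc}

Sections \ref{sec:classical}--\ref{sec:arcs} establish the following statement.

\begin{prop}\label{witness}
There is $\gamma=\gamma(k)>0$ such that, for every integer $N$ that is sufficiently large in terms of $h$, there are real numbers $w(1),\dots,w(N)$ with $|w(n)|\le N^{1/2}$ for which
\[
\Phi(\theta):=\frac1N\sum_{n=1}^Nw(n)e(\theta h(n))
\]
satisfies $\Phi(0)\ge1/2$ and $\Re\Phi(\theta)\ge-\exp(-\gamma\sqrt{\log N})$ for all $\theta\in\R$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{witness}]
Let $X$ be large, and let $A\subseteq[1,X]\cap\N$ have no nonzero difference in $h(\N)$. Put
\[
N:=\lfloor X^{1/(k+1)}\rfloor,\qquad M:=2\lfloor X\rfloor,\qquad\delta:=\exp(-\gamma\sqrt{\log N}).
\]
For $1\le n\le N$ we have $|h(n)|\le X$. Hence, for $x,x'\in A$, the congruence $x'-x\equiv h(n)\pmod M$ forces $x'-x=h(n)$, and therefore $x=x'$ and $h(n)=0$. Since $h$ has at most $k$ zeros, orthogonality gives
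\[
\frac1M\sum_{j=0}^{M-1}\Bigl|\sum_{x\in A}e(jx/M)\Bigr|^2\bigl(\Re\Phi(j/M)+\delta\bigr)
=|A|\Bigl(\frac1N\sum_{\substack{1\le n\le N\\h(n)=0}}w(n)+\delta\Bigr)\le2\delta|A|.
\]
Every term on the left is nonnegative, and $j=0$ contributes at least $|A|^2/(2M)$. Thus $|A|\le4\delta M\le8\delta X$, and the theorem follows with $c=\gamma/(2\sqrt{k+1})$.
\end{proof}

\section{Classical exponential sum estimates}\label{sec:classical}

Apart from Dirichlet's approximation theorem and Chebyshev's bound $\pi(y)\ll y/\log y$, we quote only the following. Parts (i) and (ii) are \cite[Lemma 2.4 and Theorem 7.1]{Vau}, and part (iii) is from \cite{Wei}.

\begin{thmA}\label{classical}
Let $\epsilon>0$.
\begin{enumerate}
\item[\textup{(i)}] \textup{(Weyl)} Let $P\in\R[x]$ have degree $k$ and leading coefficient $\alpha$. If $(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$, then
\[
\Bigl|\sum_{n=1}^Ne(P(n))\Bigr|\ll_\epsilon N^{1+\epsilon}\bigl(q^{-1}+N^{-1}+qN^{-k}\bigr)^{2^{1-k}}.
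\]
\item[\textup{(ii)}] \textup{(Hua)} If $f\in\mathcal P$ has denominator $q$, then $|\E_ne(f(n))|\ll_\epsilon q^{-1/k+\epsilon}$.
\item[\textup{(iii)}] \textup{(Weil)} If $f\in\mathcal P$ has prime denominator $p>k$, then $|\E_ne(f(n))|\le(k-1)p^{-1/2}$.
\end{enumerate}
\end{thmA}

We use the last two parts in a combined form.

\begin{lem}\label{primepower}
If $f\in\mathcal P$ has denominator $p^s$ with $s\ge1$, then
\[
|\E_ne(f(n))|\ll\min\bigl(p^{-1/2},\,p^{-s/(2k)}\bigr).
\]
\end{lem}

\begin{proof}
The second bound is Hua's. The first is trivial if $p\le k$, and is Weil's if $p>k$ and $s=1$. Suppose that $p>k$ and $s\ge2$, and put $P:=p^sf\in\Z[x]$. Then $P$ is nonconstant modulo $p$, of degree less than $p$, so $P'$ has at most $k-1$ roots modulo $p$. By Taylor's formula,
\[
e\bigl(f(n+p^{s-1}m)\bigr)=e(f(n))\,e\bigl(mP'(n)/p\bigr).
\]
Averaging over $m$ and $n$ gives $|\E_ne(f(n))|\le\E_n\1_{p\mid P'(n)}\le(k-1)/p$.
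\end{proof}

\section{The complete sum estimate}\label{sec:complete}

In this section $R$ is sufficiently large in terms of $k$, and $W,\eta$ are as in \eqref{eq:W}. In particular $\eta\le1/(4k)$. Define
\[
S(f):=\E_nW(n)e(f(n))\qquad(f\in\mathcal P).
\]

\begin{prop}\label{complete}
There is $\kappa=\kappa(k)>0$ such that, for every $f\in\mathcal P$, at least one of the following holds:
\begin{enumerate}
\item[\textup{(1)}] $S(f)=\rho(1+\zeta)$ for some $\rho>0$ and some $\zeta\in\mathbb C$ with $|\zeta|\le1/(40k)$;
\item[\textup{(2)}] $|S(f)|\le\exp\bigl(-\tfrac\kappa2\sqrt{\log R}\bigr)$.
\end{enumerate}
\end{prop}

We first work at a single prime.

\begin{lem}[Local estimate]\label{local}
Suppose that the denominator of $g\in\mathcal P$ is a power of $p$, possibly $1$. Let $J\ge0$ be the least integer with $g(p^Jx)\in\Z[x]$, and put
\[
t(j):=p^{-\eta j}\,\E_nc_{p^j}(n)e(g(n))\qquad(j\ge0).
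\]
Then $t(j)=0$ for $j>J$, and
\begin{align}
\sum_{j=0}^Jt(j)&=p^{-\eta J}\bigl(1+O(\eta\,p^{k\eta-1/2}\log p)\bigr),\label{eq:signed}\\
\sum_{j=0}^J|t(j)|&\le p^{-\eta J}\bigl(1+O(p^{k\eta-1/2})\bigr).\label{eq:absolute}
\end{align}
\end{lem}

\begin{proof}
Let $G_j:=\E_ne(g(p^jn))$ for $j\ge0$, and let $G_{-1}:=0$. By \eqref{eq:ram},
\[
t(j)=p^{-\eta j}(G_j-G_{j-1}).
\]
Since $G_j=1$ for $j\ge J$, this vanishes for $j>J$.

Let $1\le i\le J$, and let $p^s$ be the denominator of $g(p^{J-i}x)$. This polynomial has no constant term, so replacing $x$ by $p^sx$ makes all its coefficients integers. The minimality of $J$ therefore gives $s\ge i$. By Lemma \ref{primepower},
\[
B:=\sum_{i=1}^Jp^{\eta i}|G_{J-i}|
\ll\sum_{1\le i\le k}p^{\eta i-1/2}+\sum_{i>k}p^{i(\eta-1/(2k))}
\ll p^{k\eta-1/2},
\]
because the geometric series has ratio at most $2^{-1/(4k)}$. Collecting the coefficient of each $G_j$, we find
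\[
\sum_{j=0}^Jt(j)=p^{-\eta J}\Bigl(1+(1-p^{-\eta})\sum_{i=1}^Jp^{\eta i}G_{J-i}\Bigr),
\qquad
\sum_{j=0}^J|t(j)|\le p^{-\eta J}(1+2B).
\]
Both estimates follow, since $0\le1-p^{-\eta}\le\eta\log p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{complete}]
Expand the coefficients of $f$ in partial fractions. This gives $f\equiv\sum_pf_p$ modulo $\Z[x]$, where the denominator of $f_p\in\mathcal P$ is a power of $p$, and $f_p=0$ for all but finitely many $p$. Let $J_p$ and $t_p(j)$ be the quantities of Lemma \ref{local} for $g=f_p$, and set
\[
r:=\prod_pp^{J_p}.
\]
The function $c_d(n)e(f(n))$ is the product over $p$ of the functions $c_{p^{v_p(d)}}(n)e(f_p(n))$, each of which has period a power of its own prime. By the Chinese remainder theorem,
\[
d^{-\eta}\,\E_nc_d(n)e(f(n))=\prod_pt_p(v_p(d)).
\]
This vanishes unless $d\mid r$, and $t_p(0)=1$ when $p\nmid r$. Hence
\begin{equation}\label{eq:divisor}
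S(f)=\sum_{\substack{d\mid r\\d\le R}}\ \prod_{p\mid r}t_p(v_p(d)).
\end{equation}

Put $y:=\kappa\log R$, where $\kappa\in(0,1)$ will be fixed shortly, so that $\eta\sqrt y=\sqrt\kappa$. The implied constants below do not depend on $\kappa$. For large $R$ we have $y\ge2$ and $y^{k\eta}\le2$. As $k\eta<1/2$, it follows that
\begin{equation}\label{eq:split}
p^{k\eta-1/2}\le2p^{-1/2}\quad(p\le y),\qquad p^{k\eta-1/2}\le2y^{-1/2}\quad(p>y).
\end{equation}
Also, Chebyshev's bound and partial summation give $\sum_{p\le y}p^{-1/2}\ll\sqrt y/\log y$.

\medskip
\noindent\emph{Case 1: $\log r\le y$.} Then $r\le R$, so the condition $d\le R$ in \eqref{eq:divisor} is vacuous and the sum factors. By \eqref{eq:signed} and \eqref{eq:split}, we have $S(f)=r^{-\eta}\prod_{p\mid r}(1+\zeta_p)$ with
\[
\sum_{p\mid r}|\zeta_p|\ll\eta\Bigl(\sum_{p\le y}\frac{\log p}{\sqrt p}+\frac{\log r}{\sqrt y}\Bigr)\ll\eta\sqrt y=\sqrt\kappa.
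\]
Thus $S(f)=r^{-\eta}(1+O(\sqrt\kappa))$. We fix $\kappa=\kappa(k)$ small enough that this gives (1).

\medskip
\noindent\emph{Case 2: $\log r>y$.} At most $\log r/\log y$ prime factors of $r$ exceed $y$, so \eqref{eq:split} gives
\[
\sum_{p\mid r}p^{k\eta-1/2}\ll\frac{\sqrt y}{\log y}+\frac{\log r}{\sqrt y\log y}
\le\frac{2\eta\log r}{\sqrt\kappa\log y}.
\]
Take absolute values in \eqref{eq:divisor}, drop the condition $d\le R$, and apply \eqref{eq:absolute}. Since $\kappa$ is now fixed and $y\to\infty$ with $R$, for large $R$ we obtain
\[
|S(f)|\le r^{-\eta}\exp\Bigl(O\Bigl(\frac{\eta\log r}{\sqrt\kappa\log y}\Bigr)\Bigr)\le r^{-\eta/2}\le e^{-\eta y/2}.
\]
This is (2).
\end{proof}

\section{The major and minor arc estimates}\label{sec:arcs}

Let $N$ be sufficiently large in terms of $h$. Choose an integer $z$ with
\[
N!\mid h(z).
\]
This is our only use of intersectivity, and the size of $z$ plays no role. With $W$ as in \eqref{eq:W}, define $\Phi$ by taking
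\[
R:=N^{2^{-k-3}}\le N^{1/32},\qquad w(n):=W(n-z).
\]
Expanding the Ramanujan sums shows that
\begin{equation}\label{eq:phases}
w(n)\text{ is a sum of at most $R^2$ terms }\ \omega\,e(mn/d),\quad\text{with }|\omega|\le1,\ m\in\Z,\ 1\le d\le R.
\end{equation}
In particular $|w(n)|\le R^2\le N^{1/2}$. Let $\mathfrak M$ be the set of real numbers of the form
\begin{equation}\label{eq:major}
\theta=\frac aq+\beta,\qquad a\in\Z,\quad q\in\N,\quad q\le|b|N^{1/4},\quad|\beta|\le N^{1/4-k}.
\end{equation}
We do not require $a$ and $q$ to be coprime.

\begin{lem}[Minor arc estimate]\label{minor}
If $\theta\notin\mathfrak M$, then $|\Phi(\theta)|\ll R^{-1}$.
\end{lem}

\begin{proof}
Dirichlet's theorem gives coprime integers $a,q$ with $1\le q\le N^{k-1/4}$ and
\[
|b\theta-a/q|\le q^{-1}N^{1/4-k}\le q^{-2}.
\]
If $q\le N^{1/4}$, then dividing by $b$ would show that $\theta\in\mathfrak M$. So $q>N^{1/4}$. Since $k\ge2$, each polynomial $\theta h(x)+mx/d$ has leading coefficient $b\theta$. Theorem \ref{classical}\,(i) with $\epsilon=2^{-k-3}$ now gives
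\[
\frac1N\Bigl|\sum_{n=1}^Ne\bigl(\theta h(n)+mn/d\bigr)\Bigr|\ll R\,\bigl(N^{-1/4}\bigr)^{2^{1-k}}=R^{-3}.
\]
Summing over the terms in \eqref{eq:phases} proves the lemma.
\end{proof}

On the major arcs we meet the integral
\[
I(\lambda):=\int_0^1e(\lambda t^k)\,dt.
\]

\begin{lem}[Major arc estimate]\label{majorlem}
Let $\theta$ be as in \eqref{eq:major}, and put $f(x):=\frac aq\bigl(h(z+x)-h(z)\bigr)\in\mathcal P$. Then
\[
\Phi(\theta)=S(f)\,I(\beta bN^k)+O_h(R^{-1}).
\]
\end{lem}

\begin{proof}
Put $u(n):=w(n)e(ah(n)/q)$. Since $q\le N$, we have $q\mid h(z)$. Hence $u(z+n)=W(n)e(f(n))$, and $\E_nu(n)=S(f)$. By \eqref{eq:phases}, $u$ is a sum of at most $R^2$ functions, each bounded by $1$ and of period at most $Rq$. Therefore
\[
U(t):=\sum_{1\le n\le t}u(n)-tS(f)\ll R^3q\qquad(t\ge0).
\]
Let $v(t):=e(\beta bt^k)$, so that $\int_0^N|v'(t)|\,dt\ll_hN^{1/4}$. Partial summation gives
\[
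\sum_{n=1}^Nu(n)v(n)-S(f)\int_0^Nv(t)\,dt=U(N)v(N)-\int_0^NU(t)v'(t)\,dt\ll_hR^3N^{1/2}.
\]
The integral on the left equals $NI(\beta bN^k)$. Since $e(\beta h(n))=v(n)+O_h(N^{-3/4})$ for $1\le n\le N$, the sum on the left equals $N\Phi(\theta)+O_h(R^2N^{1/4})$. Divide by $N$ and note that $R^3N^{-1/2}\le R^{-1}$.
\end{proof}

It remains to see that $I(\lambda)$ stays in a fixed sector of the right half-plane.

\begin{lem}\label{sector}
For every $\lambda\in\R$ we have $\Re I(\lambda)\ge|I(\lambda)|/(40k)$.
\end{lem}

\begin{proof}
By conjugation we may assume that $\lambda\ge0$. We use the inequality $\cos(\pi s/2)\ge1-s$ for $0\le s\le1$. If $4\lambda\le1$, it gives $\Re I(\lambda)\ge\int_0^1(1-t^k)\,dt\ge2/3$, while $|I(\lambda)|\le1$.

If $4\lambda>1$, the substitution $s=4\lambda t^k$ shows that $I(\lambda)$ is a positive multiple of
\[
\int_0^1s^{1/k-1}e^{i\pi s/2}\,ds+\int_1^{4\lambda}s^{1/k-1}e^{i\pi s/2}\,ds.
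\]
The first integral has modulus at most $k$ and real part at least $\int_0^1s^{-1/2}(1-s)\,ds=4/3$. In the second, $s^{1/k-1}$ is positive, decreasing and at most $1$. By the second mean value theorem, the real and imaginary parts of that integral are each at most $4/\pi$ in absolute value. The total therefore has real part at least $4/3-4/\pi>1/20$ and modulus at most $k+2\le2k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{witness}]
We have $I(0)=1$, and $S(0)=1$ because $c_d$ has mean zero for $d>1$. So Lemma \ref{majorlem} with $a=\beta=0$ and $q=1$ gives $\Phi(0)=1+O_h(R^{-1})\ge1/2$.

Now let $f\in\mathcal P$ and $\lambda\in\R$. If alternative (1) of Proposition \ref{complete} holds, then Lemma \ref{sector} gives
\[
\Re\bigl(S(f)I(\lambda)\bigr)\ge\rho\bigl(\Re I(\lambda)-|\zeta|\,|I(\lambda)|\bigr)\ge0.
\]
If alternative (2) holds, then $|S(f)I(\lambda)|\le\exp(-\frac\kappa2\sqrt{\log R})$. By Lemmas \ref{minor} and \ref{majorlem}, it follows that
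\[
\Re\Phi(\theta)\ge-\exp\bigl(-\tfrac\kappa2\sqrt{\log R}\bigr)-O_h(R^{-1})\ge-\exp\bigl(-\tfrac\kappa4\sqrt{\log R}\bigr)
\]
for every $\theta\in\R$, once $N$ is large. Since $\log R=2^{-k-3}\log N$, we may take $\gamma=2^{-(k+7)/2}\kappa$. This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\section*{AI disclosure}
This manuscript, including its proofs, was written by a large language model.

\end{document}
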